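# The arctic parabola from two spherical caps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the arctic parabola theorem of Nordenstam and Young for lozenge tilings of the Novak half-hexagon. The expected height at a point is a trace. We write this trace as an integral over the unit sphere and bound the integrand by binomial tails. The limit shape is then given by the area of the intersection of two spherical caps, and the parabola is the condition that their boundary circles touch. The same integral shows that the tiling is completely frozen outside the parabola, with exponentially small failure probability.

## 1. Introduction

### The model

Take the trapezoid in the unit triangular lattice with horizontal top of length $n\ge1$, legs of length $n+1$ and base of length $2n+1$. Remove the first, third, …, last upward unit triangles along the base. This is the *Novak half-hexagon* of order $n$ [NY1]. We tile it by lozenges uniformly at random.

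Number the horizontal lattice lines $m=-1,0,\dots,n$ from top to base. Row $m$ consists of unit segments $(m,x)$, $0\le x\le n+m$, numbered from the left. For $m\geq 0$ we call these segments *sites*. A site has

- type $L$ if it is the bottom side of a lozenge with top side $(m-1,x)$;
- type $R$ if it is the bottom side of a lozenge with top side $(m-1,x-1)$;
- type $V$ otherwise, that is, if it is the short diagonal of a vertical lozenge or the base of a removed triangle.

Sites of type $V$ are *particles*. Let $X_m$ be the set of their positions in row $m$. This is the standard bijection between tilings and Gelfand–Tsetlin patterns:
$$
X_m=\{x_{m,0}<\dots<x_{m,m}\},\qquad x_{m+1,j}\le x_{m,j}<x_{m+1,j+1},\qquad X_n=\{0,2,\dots,2n\}.
$$
Adding 1 to every entry gives the staircase tableaux of [NY1].

Give the site $(m,x)$ the coordinates
$$
s=\frac1n\Big(x-\frac{n+m}2\Big),\qquad t=\frac mn .
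$$
The sites fill the trapezoid $\mathcal T=\{0\le t\le1,\ |s|\le(1+t)/2\}$. The parabola $t=s^2$ is tangent to its top and to both legs. The *height function* $H(s,t)$ is the number of particles in row $\lfloor nt\rfloor$ whose first coordinate is at most $s$.

### The theorem

Let $\sigma$ be the uniform probability measure on the unit sphere in $\mathbb R^3$. For $s\in\mathbb R$ and $0\le t\le1$ put
$$
a=\frac{t-1}{1+t},\qquad b=\frac{2s}{1+t},\qquad A=\{\omega:\omega_1\le a\},\qquad B=\{\omega:\omega_3\le b\},
$$
and define the continuous function
$$
h(s,t)=(1+t)\,\sigma(A\cap B).
$$
For $s^2<t$, let $w=s+i\sqrt{t-s^2}$ and define three angles in $(0,\pi)$:
$$
\alpha=\arg(1+w),\qquad \beta=\arg(1-\bar w),\qquad \theta=\arg w .
$$

**Theorem.** All limits below are in probability, as $n\to\infty$.

**(a) Frozen exterior.** Let $0<\varepsilon\le1$. With probability at least $1-6(n+1)^2e^{-n\varepsilon^2/36}$, every site with $s^2\ge t+\varepsilon$ has type $L$ if $s<0$ and type $R$ if $s>0$.

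**(b) Limit shape.** We have $\sup_{\mathcal T}|H/n-h|\to0$. Here $h=0$ for $s\le-\sqrt t$, $h=t$ for $s\ge\sqrt t$, and for $s^2<t$
$$
\pi h=t(\pi-\theta)+\Big(s+\frac{1+t}2\Big)\alpha+\Big(s-\frac{1+t}2\Big)\beta. \tag{1}
$$

**(c) Unfrozen interior.** Let $D$ be a closed disc in $\{s^2<t<1\}$. The number of sites of type $\tau$ in $D$, divided by $n^2$, tends to $\iint_D\rho_\tau\,ds\,dt$, where
$$
\rho_V=\frac{\alpha+\beta}\pi,\qquad \rho_L=\frac{\theta-\alpha}\pi,\qquad \rho_R=\frac{\pi-\theta-\beta}\pi .
$$
All three densities are strictly positive.

**(d) Arctic boundary.** The leftmost and rightmost particles of row $m$ lie at $s=-\sqrt{m/n}+o(1)$ and $s=\sqrt{m/n}+o(1)$, uniformly in $m$.

### Previous proofs

The arctic parabola theorem is due to Nordenstam and Young [NY1, Corollary 6.8]. In [NY2] they state it as freezing outside the parabola with probability tending to 1. Their argument constructs a shuffling algorithm and identifies it with Propp's generalized shuffling on half of an Aztec diamond. It then uses the variational principle [CKP] and the limit shape of the Aztec diamond [JPS, Ro].

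Several later methods treat trapezoids with general positions of the removed triangles.

- Petrov [P] and Duse and Metcalfe [DM] express the correlation kernel as a double contour integral. The arctic curve is found from critical points, and probabilistic conclusions require steepest descent.
- Bufetov and Gorin [BG] prove a law of large numbers for each row by applying differential operators to Schur generating functions. This is the shortest earlier route to (b) that I know. It requires asymptotics of moments of every order, followed by inversion of a transform. It does not by itself exclude $o(n)$ stray particles per row, so it does not give (a) or (d).
- Di Francesco and Guitter [DG] compute the curve by the tangent method. Their derivation assumes the tangency principle and does not give the height function.
- Huang [Hu] proves concentration estimates for height functions and arctic boundaries on a class of strip domains. These are much finer than ours, and the proof is much longer.

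### What is new

The contribution is the proof. Its inputs are two textbook formulas for Schur polynomials, the Cauchy–Binet formula, the beta integral, and the inequalities of Chebyshev and Hoeffding. It uses no shuffling, variational principle, contour integral, higher moments or earlier limit shape theorem.

There are two steps, which I have not found in the literature on this model.

1. A reflection $r\mapsto 2m-r$ puts the law of a row in biorthogonal form, with a kernel of norm at most $\sqrt2$ (Section 2). This step uses the spacing two of the bottom row.
2. One integral over the sphere then gives both the limit shape and exact freezing (Section 3).

The tools in these steps are classical. The two bases below realize Krawtchouk polynomials as matrix elements of $SU(2)$ [K]. The use of Cauchy–Binet is standard for biorthogonal ensembles [B]. The vectors $\psi$ in Section 3 are spin coherent states [Ra], and estimating traces with them is an idea I take from Lieb [L]. Pairs of spin projections like our $P$ and $S$ are studied for other purposes in [CNV, Sh].

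## 2. The expected height is a trace

Fix a row $0\le m\le n$ and put $M=n+m$.

### Two orthonormal bases

Consider the complex homogeneous polynomials of degree $M$ in $u,v$. Set $p=(u+v)/\sqrt2$ and $q=(u-v)/\sqrt2$, and define
$$
e_x=\binom Mx^{1/2}u^{M-x}v^x,\qquad f_r=\binom Mr^{1/2}p^{M-r}q^r\qquad(0\le x,r\le M).
$$
Choose the inner product that makes the $e_x$ orthonormal. The binomial theorem gives
$$
\big\langle(\lambda u+\mu v)^M,(\lambda'u+\mu'v)^M\big\rangle=(\lambda\overline{\lambda'}+\mu\overline{\mu'})^M .
$$
The substitution $(u,v)\mapsto(p,q)$ is orthogonal, so it preserves the right side. Since $M$-th powers of linear forms span the space, it preserves the inner product. Hence the $f_r$ are also orthonormal.

Define
$$
g_m=f_m,\qquad g_r=f_r+c_rf_{2m-r},\quad c_r=\binom Mr^{1/2}\binom M{2m-r}^{-1/2}\qquad(0\le r<m).
$$
Since $r\le2m-r\le M-r$, we have $c_r\le1$. So $g_0,\dots,g_m$ are orthogonal and have norm at most $\sqrt2$.

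Let $F$ and $G$ be the real $(M+1)\times(m+1)$ matrices whose columns are $f_0,\dots,f_m$ and $g_0,\dots,g_m$, written in the basis $(e_x)$. With $\|\cdot\|$ the operator norm,
$$
F^{\mathsf T}F=F^{\mathsf T}G=I,\qquad \|G\|\le\sqrt2. \tag{2}
$$
Write $F_X$ and $G_X$ for the submatrices with rows in $X$.

**Lemma 1.** For every $X=\{x_0<\dots<x_m\}\subseteq\{0,\dots,M\}$,
$$
\mathbb P(X_m=X)=\det F_X\,\det G_X .
$$

*Proof.* Write $\Delta(z)=\prod_{i<j}(z_j-z_i)$. The symbol $\propto$ means equality up to a nonzero factor depending only on $n$ and $m$.

For a set $Y=\{y_0<\dots<y_k\}$ of nonnegative integers, the Schur polynomial $s_Y(z_0,\dots,z_k)$ is the sum of $\prod_i z_i^{\Sigma Y_i-\Sigma Y_{i-1}-i}$ over all patterns $Y_0,\dots,Y_k=Y$. Here $\Sigma Y_i$ is the sum of row $i$, and $\Sigma Y_{-1}=0$. The bialternant and dimension formulas [St, §§7.15, 7.21] say that
$$
s_Y(z)=\frac{\det[z_i^{y_j}]}{\Delta(z)},\qquad s_Y(1,\dots,1)=\frac{\Delta(Y)}{\Delta(0,1,\dots,k)}.
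$$
Thus the number of ways to fill the rows above $X$ is $\propto\Delta(X)$. Also, by Vandermonde's determinant, $s_{\{0,2,\dots,2n\}}=\prod_{i<j}(z_i+z_j)$.

Let $W(X)$ be the number of ways to fill the rows below $X$. Setting $z_{m+1}=\dots=z_n=1$ gives
$$
\sum_XW(X)\,s_X(z_0,\dots,z_m)\propto\prod_{i<j\le m}(z_i+z_j)\prod_{i\le m}(1+z_i)^{n-m}.
$$
Multiply by $\Delta(z_0,\dots,z_m)$. The right side becomes $\det[z_i^{2j}(1+z_i)^{n-m}]$, and $W(X)$ is the coefficient of $\prod_i z_i^{x_i}$ on the left. Therefore
$$
\mathbb P(X_m=X)\propto\Delta(X)\,\det\left[\binom{n-m}{x_i-2j}\right]_{i,j=0}^m. \tag{3}
$$
We match these two factors with $\det F_X$ and $\det G_X$.

Expanding $e_x$ in $p$ and $q$ gives
$$
F_{x,r}=2^{-M/2}\binom Mr^{-1/2}\binom Mx^{1/2}\sum_{i=0}^r(-1)^i\binom xi\binom{M-x}{r-i}.
$$
The sum is a polynomial in $x$ of degree $r$, with leading coefficient $(-2)^r/r!$. Hence
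$$
\det F_X\propto\Delta(X)\prod_{x\in X}\binom Mx^{1/2}.
$$

Next, $g_r$ is a nonzero multiple of $p^{n-m}(p^{2m-r}q^r+p^rq^{2m-r})$. So the $g_r$ form a basis of the space of products $p^{n-m}Q$, where $Q$ is homogeneous of degree $2m$ and symmetric in $p,q$. Exchanging $p$ and $q$ is the same as replacing $v$ by $-v$. Another basis of this space is therefore
$$
(u+v)^{n-m}u^{2m-2j}v^{2j},\qquad 0\le j\le m.
$$
Taking its coordinates in the basis $(e_x)$ gives
$$
\det G_X\propto\det\left[\binom{n-m}{x_i-2j}\right]\prod_{x\in X}\binom Mx^{-1/2}.
$$

By (3), $\mathbb P(X_m=X)\propto\det F_X\det G_X$. The constant is 1, because Cauchy–Binet gives $\sum_X\det F_X\det G_X=\det F^{\mathsf T}G=1$. ∎

### Mean and variance

Let $t=m/n$, fix $s\in\mathbb R$, and write $H=H(s,t)$. Define three operators:

- $S$ is the orthogonal projection onto the span of the $e_x$ with $x\le M/2+ns=M(1+b)/2$.
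- $P=FF^{\mathsf T}$ is the orthogonal projection onto the span of the $f_r$ with $r\le m=M(1+a)/2$.
- $K=GF^{\mathsf T}$.

By (2),
$$
PK=P,\qquad \|K\psi\|\le\sqrt2\,\|P\psi\|\quad\text{for every vector }\psi. \tag{4}
$$
Lemma 1 and Cauchy–Binet give
$$
\mathbb E\,z^H=\det\!\big(F^{\mathsf T}(I+(z-1)S)G\big)=\prod_{j=0}^m\big(1+(z-1)\gamma_j\big),
$$
where the $\gamma_j$ are the complex eigenvalues of $F^{\mathsf T}SG$. By (2), $|\gamma_j|\le\sqrt2$. Differentiating at $z=1$ yields
$$
\mathbb EH=\sum_j\gamma_j=\operatorname{tr}(SK),\qquad \operatorname{Var}H=\sum_j\gamma_j(1-\gamma_j)\le4(n+1). \tag{5}
$$

## 3. The trace is an area

**Lemma 2.** Let $t=m/n$ and $s\in\mathbb R$.

(i) $\mathbb EH(s,t)=n\,h(s,t)+O(\sqrt n)$, with an absolute implied constant.

(ii) If $0<\varepsilon\le1$ and $s\le-\sqrt{t+\varepsilon}$, then $\mathbb EH(s,t)\le\sqrt2\,(2n+1)\,e^{-n\varepsilon^2/36}$.

*Proof.* Write a point of the sphere as
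$$
\omega=\Big(\sqrt{1-\omega_3^2}\,\cos\varphi,\ \sqrt{1-\omega_3^2}\,\sin\varphi,\ \omega_3\Big).
$$
By Archimedes' theorem, $\omega_3\in[-1,1]$ and $\varphi\in[0,2\pi)$ are independent and uniform under $\sigma$. By symmetry, $\omega_1$ is also uniform on $[-1,1]$.

Put $\lambda=\sqrt{(1-\omega_3)/2}$ and $\mu=e^{i\varphi}\sqrt{(1+\omega_3)/2}$, and let
$$
\psi=(\lambda u-\mu v)^M=\Big(\frac{\lambda-\mu}{\sqrt2}\,p+\frac{\lambda+\mu}{\sqrt2}\,q\Big)^M .
$$
Note that $|\lambda\pm\mu|^2=1\pm\omega_1$. So $\psi$ is a unit vector, and the squared moduli of its coordinates form the binomial distributions
$$
\mathrm{Bin}\Big(M,\frac{1+\omega_3}2\Big)\ \text{ in the basis }(e_x),\qquad
\mathrm{Bin}\Big(M,\frac{1+\omega_1}2\Big)\ \text{ in the basis }(f_r).
$$
Hoeffding's inequality [Ho] says that each tail of such a distribution, at distance at least $d\geq 0$ from the mean, has mass at most $e^{-2d^2/M}$. Hence
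$$
\begin{aligned}
\eta_1&:=\|P\psi-\mathbf 1_A(\omega)\psi\|\le e^{-M(\omega_1-a)^2/4},\\
\eta_3&:=\|S\psi-\mathbf 1_B(\omega)\psi\|\le e^{-M(\omega_3-b)^2/4}.
\end{aligned}\tag{6}
$$

Let $\psi_x$ be the coordinates of $\psi$ in the basis $(e_x)$. Averaging over $\varphi$ shows that $\int\psi_x\overline{\psi_y}\,d\sigma=0$ for $x\ne y$. For $x=y$ the integral is
$$
\binom Mx\int_0^1z^x(1-z)^{M-x}\,dz=\frac1{M+1}.
$$
So the trace in (5) equals
$$
\mathbb EH=(M+1)\int J\,d\sigma,\qquad J(\omega)=\langle K\psi,S\psi\rangle. \tag{7}
$$
By (4),
$$
|J|\le\sqrt2\,\|P\psi\|\,\|S\psi\|. \tag{8}
$$

*Proof of (i).* By (8), $|J|\le\sqrt2\,\eta_1$ off $A$ and $|J|\le\sqrt2\,\eta_3$ off $B$. On $A\cap B$ we have $\|S\psi-P\psi\|\le\eta_1+\eta_3$, while $PK=P$ gives
$$
\langle K\psi,P\psi\rangle=\|P\psi\|^2=1-\eta_1^2 .
$$
So $|J-1|\le\eta_1^2+\sqrt2(\eta_1+\eta_3)$ on $A\cap B$. In every case,
$$
|J-\mathbf 1_{A\cap B}|\le3(\eta_1+\eta_3).
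$$
By (6), each of $\eta_1,\eta_3$ has integral at most $\frac12\int_{\mathbb R}e^{-Mz^2/4}dz=\sqrt{\pi/M}$. Thus
$$
\big|\mathbb EH-(M+1)\sigma(A\cap B)\big|\le6(M+1)\sqrt{\pi/M}.
$$
Since $M\sigma(A\cap B)=nh$ and $n\le M\le2n$, this proves (i).

*Proof of (ii).* Write $z_+=\max(z,0)$. By (6) and (8),
$$
|J|\le\sqrt2\,e^{-Md^2/4},\qquad d^2=(\omega_1-a)_+^2+(\omega_3-b)_+^2 .
$$
Here $d$ is the distance from the point $(\omega_1,\omega_3)$ of the unit disc to the quadrant $(-\infty,a]\times(-\infty,b]$. Since $a,b\le0$, the squared distance from the origin to this quadrant is
$$
a^2+b^2=1+\frac{4(s^2-t)}{(1+t)^2}\ge1+\varepsilon .
$$
Therefore $d\ge\sqrt{1+\varepsilon}-1\ge\varepsilon/3$ for every $\omega$. Now (7) gives (ii). ∎

## 4. Proof of the theorem

We first read the lozenges from the heights. Let $N_m(x)$ count the particles of row $m$ at positions at most $x$, with $N_{-1}=0$. Then
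$$
\begin{aligned}
\mathbf 1\{(m,x)\text{ has type }V\}&=N_m(x)-N_m(x-1),\\
\mathbf 1\{(m,x)\text{ has type }R\}&=N_m(x-1)-N_{m-1}(x-1).
\end{aligned}\tag{9}
$$
To see the second identity, consider the non-particle segments at positions less than $x$ in rows $m-1$ and $m$. The lozenges between these rows pair them off, except that $(m-1,x-1)$ is left over exactly when $(m,x)$ has type $R$.

By (9), a site to the left of all particles in its row has type $L$. A site to the right of all of them has type $R$.

**Proof of (a).** The model is symmetric under $s\mapsto-s$. Summing Lemma 2(ii) over the $n+1$ rows and the two sides bounds the expected number of particles with $s^2\ge t+\varepsilon$ by $6(n+1)^2e^{-n\varepsilon^2/36}$. This also bounds the probability that there is such a particle. If there is none, the preceding observation gives the stated types.

**Proof of (b).** Lemma 2(i), (5) and Chebyshev's inequality give $H(s,t)/n\to h(s,t)$ at each point of $\mathcal T$. By interlacing,
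$$
|H(s,t)-H(s',t')|\le n|s-s'|+n|t-t'|+2 .
$$
Since $h$ is uniformly continuous on $\mathcal T$, convergence on fine finite nets gives uniform convergence.

It remains to evaluate $h$. The cap $A$ has measure $t/(1+t)$, and on it $|\omega_3|\le\sqrt{1-a^2}=2\sqrt t/(1+t)$. So $h=0$ for $s\le-\sqrt t$ and $h=t$ for $s\ge\sqrt t$.

For $s^2<t<1$, Archimedes' theorem shows that $\partial_sh$ is the fraction of the circle $\omega_3=b$ that lies in $A$. Thus
$$
\pi\,\partial_sh=\arccos\frac{|a|}{\sqrt{1-b^2}}=\arccos\frac{1-t}{\sqrt{(1+t)^2-4s^2}}=\alpha+\beta .
$$
The last equality holds because $(1+w)(1-\bar w)=1-t+2i\sqrt{t-s^2}$.

With $y=\operatorname{Im}w$, the three angles satisfy
$$
\begin{aligned}
(1+t+2s)\,d\alpha&=(1+s)\,dy-y\,ds,\\
(1+t-2s)\,d\beta&=(1-s)\,dy+y\,ds,\\
t\,d\theta&=s\,dy-y\,ds.
\end{aligned}
$$
When we differentiate the right side of (1), the terms in $d\alpha,d\beta,d\theta$ therefore cancel. What remains is
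$$
(\alpha+\beta)\,ds+\Big(\pi-\theta+\frac{\alpha-\beta}2\Big)dt. \tag{10}
$$
So the two sides of (1) have the same $s$-derivative. Both tend to 0 as $s\downarrow-\sqrt t$, since then $\alpha,\beta\to0$ and $\theta\to\pi$. This proves (1) for $t<1$, and continuity gives it for $t=1$.

**Proof of (c).** Let $\Pi\subset\{s^2<t<1\}$ be a closed parallelogram with sides parallel to the top and the left leg of $\mathcal T$. Its sites form a rectangle in the variables $(m,x)$. The sums of (9) over this rectangle telescope to sums of heights along its sides. By (b), after division by $n^2$ they converge to
$$
\iint_\Pi\partial_sh\,ds\,dt\qquad\text{and}\qquad\iint_\Pi\big(\partial_t-\tfrac12\partial_s\big)h\,ds\,dt .
$$
By (10), the integrands are $\rho_V$ and $\rho_R$. The remaining sites have density $1-\rho_V-\rho_R=\rho_L$. Approximating $D$ from inside and outside by finite unions of such parallelograms gives the limits in (c).

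Clearly $\rho_V>0$. The numbers $\pi\rho_L$ and $\pi\rho_R$ are the angles at $w$ of the nondegenerate triangles $(-1,0,w)$ and $(0,1,w)$, so they are positive too.

**Proof of (d).** Let $\ell_m$ be the $s$-coordinate of the leftmost particle in row $m$. Put $t=m/n$ and fix $0<\delta<1$.

By (a) with $\varepsilon=\delta^2$, with probability tending to 1 we have $|\ell_m|\le\sqrt t+\delta$ for every $m$. In particular, $|\ell_m+\sqrt t|\le3\delta$ when $t\le\delta^2$.

On $\delta^2\le t\le1$, the continuous function $h(\delta-\sqrt t,t)$ is positive, because the two caps have a common interior point. It therefore has a positive minimum. By (b), with probability tending to 1 we have $\ell_m\le\delta-\sqrt t$ in all these rows.

Hence $\max_m|\ell_m+\sqrt{m/n}|\le3\delta$ with probability tending to 1. Symmetry handles the rightmost particles. ∎

## 5. Relation to the Aztec diamond

These remarks are not used in the proof.

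Replacing $G$ by $F$ in Lemma 1 gives the Krawtchouk ensemble, which Johansson [J] showed describes a row of the Aztec diamond. The proof of Lemma 2 uses only property (4) of $K$, and $P$ has that property too. This accounts for the similarity between the limit laws of the two models.

A remark after Corollary 6.8 of [NY1] describes the limiting height as an affine image of Romik's height function for the Aztec diamond. The change of variables is in fact projective:
$$
(x',y')=\Big(\frac12+\frac s{1+t},\ \frac t{1+t}\Big).
$$
It maps $\mathcal T$ onto $[0,1]\times[0,\frac12]$ and the parabola onto half of the arctic circle. Let $Z$ be Romik's function, as quoted in [NY1, Theorem 6.4]. Then $\partial_{x'}Z=2\rho_V$, and $Z=-y'$ on the left arc of the circle. So inside the parabola,
$$
h(s,t)=\frac{1+t}2\,\big(y'+Z(x',y')\big).
$$
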